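# Correlation functions of the half-infinite XXZ spin chain at any distance from a general boundary

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the half-infinite XXZ spin chain in the massive regime with an arbitrary boundary field. The projector onto the vacuum eigenvector is written as a series of integrals of type-II vertex operators, and the series is proved to converge in trace norm. This gives an integral representation of all correlation functions in which the distance $m$ to the boundary appears only as an exponent. The known vacuum eigenvectors of the triangular boundary are recovered. As an application, we obtain the exact large-$m$ asymptotics of $\langle\sigma_m^a\rangle$, $a=z,\pm$, with their amplitudes.

## 1 Introduction

In the vertex operator approach [1, 2], correlation functions of the massive XXZ chain are computed from the level one representations of $U_q(\widehat{sl}_2)$. The half-infinite chain with a diagonal boundary was treated in this way in [3], and later by the Bethe ansatz [4]. Using vacuum eigenvectors found in [5], Baseilhac and Kojima [6] obtained integral representations for a triangular boundary, and summation formulae for the spin at the first site. They left the general boundary as an open problem.

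For a general field, Niccoli and Terras obtained multiple integrals for a subclass of the local operators [7]. They recently treated all local operators for one special longitudinal field at the first site [8]. The spin at the first site is known for general fields [9, 10].

In the formulae of [3, 4, 6, 7, 8], the number of integrations grows with the distance between the operator and the boundary. They therefore do not show how the bulk state is approached. The magnetization profile has been studied numerically [11], but to our knowledge its exact asymptotics is not known, even for a diagonal boundary.

Here we remove the restriction on the boundary field and make the dependence on the distance explicit. We consider

$$H_B=-\frac12\sum_{j\ge1}\left(\sigma^x_{j+1}\sigma^x_j+\sigma^y_{j+1}\sigma^y_j+\Delta\sigma^z_{j+1}\sigma^z_j\right)+h_z\sigma_1^z+h_+\sigma_1^++h_-\sigma_1^-,\tag{1.1}$$

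where $\Delta=(q+q^{-1})/2$ and $-1<q<0$. We put $x=-q$ and parametrize $\hat h=4qh/(1-q^2)$ by

$$\hat h_z=-\frac{(1+r_1)(1+r_2)}{(1-r_1)(1-r_2)},\qquad \hat h_\pm=\frac{4s_\pm}{(1-r_1)(1-r_2)},\qquad s_+s_-=-r_1r_2 .$$

The squares of $(1+r_j)/(1-r_j)$ are the roots of $X^2-(1+\hat h_z^2+\hat h_+\hat h_-)X+\hat h_z^2$. Hence every real field with $h_z\ge0$ is obtained from

$$-1\le r_1\le0\le r_2<1,\qquad s_-=\bar s_+,\tag{1.2}$$

and $h_z=0$ means $r_1=-1$. Spin reversal gives $h_z\le0$. The triangular boundary is the case $r_2=0$. We work in the complex domain

$$\mathcal D:\quad |r_1|,|r_2|<1/x,\quad r_1r_2\neq1 .$$

Theorem 1 constructs the vacuum projector on all of $\mathcal D$. For a real field it also shows that this projector defines a ground state of (1.1). Theorem 2 is the resulting integral representation, and Theorem 3 gives the spin profile.

For instance, let $k$ be the elliptic modulus of nome $q^2$ and $P_0$ the spontaneous staggered magnetization. For a real field,

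$$\langle\sigma^z_m\rangle=(-1)^mP_0+\frac{k^m}{m^{\nu}}\left((-1)^mA_s+A_u+O(m^{-1})\right),\qquad \langle\sigma^\pm_m\rangle=\frac{k^m}{m^{\nu}}\left(s_\mp A_t+O(m^{-1})\right).$$

Here $\nu=3/2$ if $h_z>0$, and $\nu=1/2$ if $h_z=0$. The three amplitudes are explicit infinite products.

Our series is a lattice counterpart of the boundary state of Ghoshal and Zamolodchikov [12]. Such states have been used for one-point functions in field theory [13], and a form factor series for the diagonal boundary at finite temperature appears in [14]. The convergence of form factor series is usually assumed; see [15] for a proof in the bulk sinh-Gordon model. Our proof combines Hilbert space bounds with analyticity, an idea we take from Lechner [16].

The paper is organized as follows. Section 2 formulates the model. Section 3 constructs the vacuum eigenvectors and their duals. Section 4 treats the correlation functions, and Section 5 contains concluding remarks. Appendix A recalls the bosonization, and Appendix B proves the estimate on which the convergence rests.

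## 2 The half-infinite XXZ spin chain with a general boundary

We write $(z;p)=\prod_{n\ge0}(1-p^nz)$, $\{z\}=\prod_{n\ge0}(q^{4n}z;q^4)$ and $g=(q^2;q^4)/(q^4;q^4)$. A factor containing $w^{\pm1}$ or $w^{\pm2}$ stands for the product over both signs. The letters $C,c$ denote positive constants.

### 2.1 Vertex operators

We use the conventions of [2, 6]. The coproduct is $\Delta e_j=e_j\otimes1+t_j\otimes e_j$, $\Delta f_j=f_j\otimes t_j^{-1}+1\otimes f_j$. On the evaluation module $V_\zeta$, with $V=\mathbb C^2$,

$$e_1=\zeta\sigma^+,\quad f_1=\zeta^{-1}\sigma^-,\quad e_0=\zeta\sigma^-,\quad f_0=\zeta^{-1}\sigma^+,\quad t_1=t_0^{-1}=q^{\sigma^z}.$$

Give $V(\Lambda_0)\oplus V(\Lambda_1)$ the Hermitian form for which the highest weight vectors $|0\rangle,|1\rangle$ are orthonormal, $t_j^\dagger=t_j$ and $e_j^\dagger=q^{-1}f_jt_j$. It is positive for small $|q|$ by crystal base theory [17], and it is nondegenerate by irreducibility. So it is positive for $-1<q<0$. Let $\mathcal H$ be the completion (compare [18]).

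Let $D$ be the principal grading and $\pi_d$ the projector onto degree $d$. The rank of $\pi_d$ and the norms of $e_j\pi_d$, $f_j\pi_d$, $t_j^{\pm1}\pi_d$ are at most $Ce^{C\sqrt d}$. On either sector, $Z=\operatorname{tr}x^{2D}=1/(q^2;q^4)$.

Let $\Phi(\zeta)=\sum_\epsilon\Phi_\epsilon(\zeta)\otimes v_\epsilon$ be the type-I vertex operator and $\Psi_\mu(\xi)$ the type-II operator, denoted $\Psi^*_\mu$ in [2, 6]. For $v\in V^{\otimes n}$ put

$$\Psi(\xi_1,\dots,\xi_n)[v]=\sum v_{\mu_1\dots\mu_n}\Psi_{\mu_1}(\xi_1)\cdots\Psi_{\mu_n}(\xi_n).$$

Let $R$ be the $R$-matrix and $\check R$ its product with the permutation. The matrix $\kappa(\zeta)\check R(\zeta)$ is the identity on $v_\pm\otimes v_\pm$. On the span of $v_\pm\otimes v_\mp$ it is

$$\frac1{1-q^2\zeta^2}\begin{pmatrix}(1-q^2)\zeta&q(1-\zeta^2)\\ q(1-\zeta^2)&(1-q^2)\zeta\end{pmatrix},\qquad\text{where }\ \kappa(\zeta)=\zeta\frac{(q^4\zeta^2;q^4)(q^2\zeta^{-2};q^4)}{(q^4\zeta^{-2};q^4)(q^2\zeta^2;q^4)}.$$

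The matrix $\check R(\zeta)$ is unitary for $|\zeta|=1$. Put

$$\beta(z)=\frac{(q^6z;q^4)}{(q^4z;q^4)},\quad\gamma(z)=\frac{(z;q^4)}{(q^{-2}z;q^4)},\quad\delta(z)=\frac{(q^3z;q^4)}{(qz;q^4)},\quad\tau(\zeta)=\frac{\delta(\zeta^{-2})}{\zeta\,\delta(\zeta^2)}.$$

Then $\tau(\zeta)\tau(x\zeta)=1$, and $|\tau|=1$ on the unit circle. We use the following standard properties [1, 2]. In (V1) and (V5), $X$ is $\Phi$ or $\Psi$.

**(V1)** $y^DX_\epsilon(\zeta)y^{-D}=X_\epsilon(y\zeta)$. On $V(\Lambda_i)$ the operator $\Psi_\pm(\xi)$ has parity $\pm(-1)^i$ in $\xi$. So on each sector only one component has a nonzero coefficient of $\xi^l$. We call this coefficient $\Psi_l$; it raises the degree by $l$.

**(V2)** The exchange relations are
$$\Phi(\zeta_2)\Phi(\zeta_1)=\check R(\zeta_1/\zeta_2)\Phi(\zeta_1)\Phi(\zeta_2),\qquad \Phi_\epsilon(\zeta)\Psi_\mu(\xi)=\tau(\zeta/\xi)\Psi_\mu(\xi)\Phi_\epsilon(\zeta),$$
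$$\Psi(\xi_1,\xi_2)[v]=-\Psi(\xi_2,\xi_1)[\check R(\xi_1/\xi_2)v].$$

**(V3)** $g\sum_\epsilon\Phi_{-\epsilon}(\zeta/x)\Phi_\epsilon(\zeta)=1$ and $g\Phi_\epsilon(\zeta)\Phi_{-\epsilon'}(\zeta/x)=\delta_{\epsilon\epsilon'}$. Also
$$\operatorname*{Res}_{\xi_1=\xi_2/x}\Psi_\mu(\xi_1)\Psi_\nu(\xi_2)\frac{d\xi_1}{\xi_1}=\frac g2\,\delta_{\mu,-\nu}.$$

**(V4)** Consider a product of vertex operators with arguments $\zeta_1,\dots,\zeta_n$ from left to right. Each matrix element is a Laurent polynomial times $\prod_{j<l}F_{jl}(\zeta_l^2/\zeta_j^2)$. Here $F_{jl}$ is $\beta$ for two operators of type I, $\gamma$ for two of type II, and $\delta$ otherwise (see Appendix A).

**(V5)** $X_\epsilon(\zeta)^\dagger=X_{-\epsilon}(1/x\bar\zeta)$, because both sides have the same intertwining relations and normalization.

Products are defined block by block through (V4). Thus $\Psi(\xi_1,\dots,\xi_n)$ is holomorphic for $x<|\xi_j/\xi_l|<1/x$, and it vanishes when two of the $\xi_j^2$ coincide.

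By (V3) and (V5), $g^{1/2}\Phi(\zeta):\mathcal H\to\mathcal H\otimes V$ is unitary for $|\zeta|=1$. By (V5) and the maximum principle, $\|\Phi_\epsilon(\zeta)\|\le g^{-1/2}$ for $1\le|\zeta|\le1/x$.

We shall need two more consequences. First, (V2) and (V3) give

$$g\sum_\epsilon\Phi_\epsilon(\zeta)\Psi(\xi_1,\dots,\xi_n)\Phi_{-\epsilon}(x\zeta)=\prod_j\tau(\zeta/\xi_j)\,\Psi(\xi_1,\dots,\xi_n).\tag{2.1}$$

By (V4), the two sums over intermediate degrees converge absolutely and locally uniformly for $x^{3/2}<|\xi_j/\zeta|<x^{-1/2}$.

Second, let $\psi(\xi)$ be a $V$-valued function, holomorphic for $|\xi|\ge\varrho$ and meromorphic at infinity. Suppose that it is *admissible*, meaning that $\Psi(\xi)[\psi(\xi)]$ is even on the sector considered. Let $Y[\psi]$ be the constant term of the expansion of $\Psi(\xi)[\psi(\xi)]$ at infinity. For $|\xi_j|=\varrho$, shrinking a large circle crosses only the poles $\xi=\pm\xi_j/x$. Therefore

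$$\begin{aligned}Y[\psi]\,\Psi(\xi_1,\dots,\xi_n)[v]={}&\oint_{|\xi|=\varrho}\frac{d\xi}{2\pi i\xi}\Psi(\xi,\xi_1,\dots,\xi_n)[\psi(\xi)\otimes v]\\&+g\sum_j\Psi(\xi_1,\dots,\widehat{\xi_j},\dots,\xi_n)[\iota_j\mathcal R_jv].\end{aligned}\tag{2.2}$$

Here $\mathcal R_j$ is the unitary product of matrices $-\check R$ that brings $\xi_j$ to the first place, and $\iota_j$ contracts the first factor by $v_\mu\mapsto\psi_{-\mu}(\xi_j/x)$.

### 2.2 Transfer matrix and local operators

Put $r=r_1+r_2$, $p=r_1r_2$ and $z=\zeta^2$. The general solution of the reflection equation [19, 12] is

$$\hat K(\zeta;r,s_\pm)=\begin{pmatrix}(1-s_+s_-)\zeta^{-1}-r\zeta&s_+(\zeta^2-\zeta^{-2})\\ s_-(\zeta^2-\zeta^{-2})&(1-s_+s_-)\zeta-r\zeta^{-1}\end{pmatrix}.$$

We normalize it as

$$K(\zeta)=\frac{(q^6z^2;q^8)(q^8z^{-2};q^8)}{\zeta\,(q^8z^2;q^8)(q^6z^{-2};q^8)}\prod_{j=1,2}\frac{(q^4r_jz;q^4)(q^2r_j/z;q^4)}{(q^2r_jz;q^4)(r_j/z;q^4)}\ \hat K(\zeta;r,s_\pm).$$

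For $r_2=s_\mp=0$ this is the matrix $K^{(\pm)}(\zeta;r_1,s_\pm)$ of [6]. One has $K(1)=1$ and $K(\zeta)K(1/\zeta)=1$.

The boundary crossing relation of [3, 6] also holds. Indeed, it is linear in $K$, the general $\hat K$ is a linear combination of triangular ones, and each factor depending on $r_j$ is invariant under $\zeta\to1/x\zeta$.

The transfer matrix is

$$T_B(\zeta)=g\sum_{\epsilon,\epsilon'}\Phi_{-\epsilon}(1/x\zeta)K(\zeta)_{\epsilon\epsilon'}\Phi_{\epsilon'}(\zeta).$$

Let $\mathcal D_0$ be the part $|r_1|,|r_2|<1$ of $\mathcal D$. There $K$ has no pole in $1\le|\zeta|\le1/x$, so $T_B$ is bounded and holomorphic on this annulus. As in [3],

$$T_B(1)=1,\qquad T_B(\zeta)T_B(1/\zeta)=1\quad(|\zeta|=1),\qquad T_B(1/x\zeta)=T_B(\zeta).\tag{2.3}$$

Iterating the unitary $g^{1/2}\Phi(1)$ identifies $\mathcal H$ with $\mathcal H\otimes V_m\otimes\dots\otimes V_1$. This defines the local operators; for example, $\sigma_1^+=g\Phi_-(1/x)\Phi_-(1)$. For a bounded operator $O$, let $O^{[m]}=O\otimes1^{\otimes m}$ be its translate by $m$ sites. For $f$ of trace class,

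$$\operatorname{tr}(O^{[m]}f)=\operatorname{tr}(O\,\mathcal T^mf),\qquad \mathcal Tf=g\sum_\epsilon\Phi_\epsilon(1)f\Phi_\epsilon(1)^\dagger .$$

## 3 Vacuum eigenvectors and their duals

### 3.1 Pair creation operator

Define

$$A(\xi)=\varphi(\xi^{-2})\begin{pmatrix}\xi^2-r/q&s_+/q\\ s_-/(q\xi)&\xi\end{pmatrix},\qquad\varphi(z)=\frac{(q^2z^2;q^8)}{(q^8z^2;q^8)}\prod_{j=1,2}\frac{(q^3r_jz;q^4)}{(qr_jz;q^4)}.$$

Matrix multiplication gives

$$M(\xi):=-A(1/\xi)A(\xi)^{-1}=-\frac{\varphi(\xi^2)}{\varphi(\xi^{-2})}\,\frac{\hat K(\xi;r/q,s_\pm/q)}{\xi^3\prod_j(1-r_j/q\xi^2)}.$$

For a diagonal boundary, $M$ is the boundary $S$-matrix of [3]. With $w=\eta^2$, put

$$b_{\mu\nu}(\eta)=\frac1{2g}M(x^{-1/2}\eta)_{\nu,-\mu}=-\frac{S(w)U(w)}{2g}\,\hat b_{\mu\nu}(\eta).\tag{3.1}$$

Explicitly,

$$S(w)=\frac{(w^2;q^8)(q^{10}w^{-2};q^8)}{(q^6w^2;q^8)(q^4w^{-2};q^8)},\qquad U(w)=\prod_{j=1,2}\frac{(-q^2r_jw^{\pm1};q^4)}{(-r_jw^{\pm1};q^4)},$$

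$$\hat b_{\pm\pm}=-\frac{s_\pm(1-x^2w^{-2})}{x^{1/2}\eta},\qquad\hat b_{+-}=\frac{x^2+p}{xw}+\frac{xr}{w^2},\qquad\hat b_{-+}=\frac rw+\frac{x^2+p}{w^2}.$$

By (V1), the pair creation operator

$$\mathcal B(w)=\Psi(x^{1/2}\eta,\,x^{1/2}\eta^{-1})[b(\eta)]$$

depends only on $w$.

**Lemma 1.** *$\mathcal B(w)=\mathcal B(1/w)$ and $\mathcal B(w_1)\mathcal B(w_2)=\mathcal B(w_2)\mathcal B(w_1)$.*

*Proof.* With $\phi=w^{-3}(w^2-x^2)/(1-x^2w^2)$, direct computation gives

$$\kappa(w)\check R(w)\hat b(\eta)=\phi\,\hat b(1/\eta),\qquad \kappa(w)S(1/w)=-\phi\,S(w).$$

Hence $b(1/\eta)=-\check R(w)b(\eta)$, and (V2) gives the first identity.

For the second, put $\zeta_j=x^{-1/2}\eta_j$ and reorder both products to $(\eta_1,\eta_2,\eta_2^{-1},\eta_1^{-1})$. We must show that

$$\check R_{34}(\zeta_2/\zeta_1)N(\zeta_1,\zeta_2)=\check R_{12}(\zeta_2/\zeta_1)N(\zeta_2,\zeta_1),\qquad N(\zeta_1,\zeta_2)=\check R_{23}(1/x\zeta_1\zeta_2)\,b(\eta_1)\otimes b(\eta_2).$$

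By crossing symmetry of $R$, the component $(2g)^2N_{\epsilon_1\epsilon_2\epsilon_3\epsilon_4}$ is the entry of $M_2(\zeta_2)R(\zeta_1\zeta_2)M_1(\zeta_1)$ in row $(\epsilon_3,\epsilon_4)$ and column $(-\epsilon_1,-\epsilon_2)$. The required identity is therefore the reflection equation for $M$. ∎

Formula (2.1) at $\zeta=1$ gives, for $x<|w_j|<1/x$,

$$\mathcal T\left(\mathcal B(w_1)\cdots\mathcal B(w_N)x^{2D}\right)=\prod_j\lambda(w_j)\ \mathcal B(w_1)\cdots\mathcal B(w_N)x^{2D},\tag{3.2}$$

$$\lambda(w)=\tau(x^{-1/2}\eta)\tau(x^{-1/2}\eta^{-1})=\frac xw\,\frac{(-w;q^4)^2(-q^4/w;q^4)^2}{(-q^2w^{\pm1};q^4)^2}.$$

Let $k$, $k'$ and $\mathbf K$ be the modulus, complementary modulus and quarter period of nome $q^2$. Then $\lambda(e^{i\theta})=k\operatorname{cd}^2(\mathbf K\theta/\pi)$. In particular, $0\le\lambda\le k<1$ on the unit circle.

### 3.2 The vacuum projector

On $\mathcal D_0$ let $\Gamma$ be the unit circle. On $\mathcal D$ deform it within $x<|w|<1/x$ so that the poles $-r_j$ stay inside and the poles $-1/r_j$ stay outside. At $r_j=\pm1$ the integrals are defined by continuity. On the sector $V(\Lambda_0)$ set

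$$\Pi=\sum_{N\ge0}\Pi_N,\qquad\Pi_N=\frac1{Z\,N!}\oint_\Gamma\prod_{j=1}^N\frac{dw_j}{2\pi iw_j}\ \mathcal B(w_1)\cdots\mathcal B(w_N)\,x^{2D}.\tag{3.3}$$

**Theorem 1.** *Let the boundary parameters lie in $\mathcal D$.*

1. *The trace norm satisfies $\|\Pi_N\|_1\le Ce^{-cN^2}$, locally uniformly in the parameters.*
2. *The sum is a rank one projector $\Pi=|B\rangle\langle B|/\langle B|B\rangle$. Moreover $T_B(\zeta)\Pi=\Pi T_B(\zeta)=\Pi$ wherever $K$ is regular in $1\le|\zeta|\le1/x$.*
3. *For $r_2=s_\mp=0$, the vectors $|B\rangle$ and $\langle B|$ are the vacuum eigenvector $|\pm;0\rangle_B$ of [6] and its dual.*
4. *Under (1.2), $\langle O\rangle=\operatorname{tr}(O\Pi)$ is a ground state of $H_B$. That is, it is a state and $\langle O^\dagger[H_B,O]\rangle\ge0$ for every local $O$.*

The bound $|r_j|<1/x$ is sharp, since the norm of the diagonal vacuum diverges at $r_1^2=q^{-2}$ [3]. The vacuum in $V(\Lambda_1)$ is obtained by spin reversal.

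*Proof. Step 1: convergence.* Suppose first that the poles $-r_j^{\pm1}$ in the annulus are distinct. Write $\Gamma$ as a circle $|w|=e^\varepsilon$ plus small circles around some of these poles. For each $j$, at most one integration variable can sit at $-r_j^{\pm1}$, because $\Psi$ vanishes at coinciding arguments. So $\Pi_N$ is a sum of $O(N^2)$ terms, in each of which all but at most two variables lie on the circle.

Now $\Psi(x^{1/2}\xi)x^{2D}=x^{D/2}\left(\Psi(\xi)x^D\right)x^{D/2}$. For small $\varepsilon$, Proposition 1 of Appendix B therefore gives

$$\|\pi_{d'}\Pi_N\pi_d\|_1\le Ce^{-cN^2}\varrho^{\,d+d'},\qquad\text{for some }\varrho<1.\tag{3.4}$$

Each block is holomorphic in the parameters throughout $\mathcal D$. Indeed, the only pinching occurs at $r_j^2=1$, where the zero of $S$ keeps the residues bounded. The maximum principle extends (3.4) to the excluded parameters. This proves (1).

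The points with $s_+\ne0$ form a connected manifold that is dense in $\mathcal D$. So holomorphic identities need only be checked on $\mathcal D_0$. There (3.2) gives $\operatorname{tr}\Pi=\operatorname{tr}\mathcal T^m\Pi\to1$ as $m\to\infty$, so $\operatorname{tr}\Pi=1$. Also, by (V5), taking the adjoint of $\Pi$ amounts to

$$(r_j,s_\pm)\mapsto(\bar r_j,\bar s_\mp).\tag{3.5}$$

*Step 2: reflection relation.* Let $\mathcal L=A(\xi)\,\mathbb C[\xi^2+\xi^{-2}]^2$. We claim that

$$Y[\psi]\,\Pi=0\qquad(\psi\in\mathcal L).\tag{3.6}$$

On $\mathcal D_0$ such a $\psi$ is admissible and holomorphic for $|\xi|\ge x^{1/2}$. It satisfies $M(\xi)\psi(\xi)=-\psi(1/\xi)$.

Apply (2.2) to $\Pi_N$ with $\varrho=x^{1/2}$, and call the integral term $\mathcal E_N$. By Lemma 1, the $2N$ residue terms are equal after integration. In their sum, $\mathcal B(w_1)$ is replaced by

$$2gN\sum_{\mu,\nu}\psi_{-\mu}(x^{-1/2}\eta_1)\,b_{\mu\nu}(\eta_1)\,\Psi_\nu(x^{1/2}/\eta_1)=-N\,\Psi(x^{1/2}/\eta_1)[\psi(x^{1/2}/\eta_1)].$$

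Thus $Y[\psi]\Pi_N=\mathcal E_N-\mathcal E_{N-1}$, with $\mathcal E_{-1}=0$. By Proposition 1, $\mathcal E_N\to0$ in each block. Summing over $N$ gives (3.6).

*Step 3: rank one.* For each $l\ge1$, some $\psi\in\mathcal L$ has leading term $\xi^lv_\pm$. So (3.6) contains an operator

$$Y_l=\Psi_{-l}+(\text{modes }\Psi_{l'}\text{ with }l'>-l).$$

Suppose a formal sum of homogeneous vectors of $V(\Lambda_0)$ is killed by all $Y_l$. Its lowest component is then killed by all $\Psi_{-l}$. By (V5), it is orthogonal to the span of the images of the $\Psi_l$, $l\ge1$.

The intertwining relations show that this span is stable under $f_0,f_1$ and contains $\Psi_1|1\rangle=f_0|0\rangle$. It therefore contains all vectors of positive degree. So the lowest component is a multiple of $|0\rangle$, and the solution is unique up to a factor.

Since $\operatorname{tr}\Pi=1$, the operator $\Pi$ is a rank one projector. Normalize $\langle0|B\rangle=1$. The degree zero component of $Y_1|B\rangle=0$, with $\Psi_{-1}=x^{-1}\Psi_1^\dagger$, gives

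$$|B\rangle=|0\rangle+s_+f_0|0\rangle+(\text{degree}\ge2).\tag{3.7}$$

*Step 4: the $q$-Onsager generators.* Following [5], put $W_j=W_j^\circ+\omega_jt_j$, where

$$W_1^\circ=s_+e_1+s_-q^{-1}f_1t_1,\qquad W_0^\circ=s_-e_0+s_+q^{-1}f_0t_0,$$

$$\omega_1=\chi_1=\frac{-r}{q-q^{-1}},\qquad\omega_0=\frac{1+p}{q-q^{-1}},\qquad\chi_0=\frac{q+p/q}{q-q^{-1}}.$$

We show that $W_j|B\rangle=\chi_j|B\rangle$. On $V_\xi$, up to additive constants, the matrices $A^{-1}(W_j^\circ+\chi_jt_j)A$ for $j=1$ and $j=0$ are

$$\begin{pmatrix}-r&s_+\\ s_-&0\end{pmatrix},\qquad\begin{pmatrix}p/q&0\\ s_-(\xi^2+\xi^{-2}-r/q)&q\end{pmatrix}.$$

So $W_j^\circ+\chi_jt_j$ preserves $\mathcal L$. The intertwining relations give

$$W_j^\circ Y[\psi]=Y[(W_j^\circ+\chi_jt_j)\psi]+t_jY[\psi]\,t_j^{-1}(W_j^\circ-\chi_j).$$

Hence $t_j^{-1}(W_j^\circ-\chi_j)|B\rangle$ is killed by all $Y[\psi]$. By Step 3 it is a multiple of $|B\rangle$, and (3.7) shows that the multiple is $-\omega_j$.

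Next, $\Delta W_j=W_j^\circ\otimes1+t_j\otimes W_j$. Multiplication of $2\times2$ matrices shows that $K(\zeta)$ intertwines the actions of $W_j$ on $V_\zeta$ and $V_{1/\zeta}$. So $W_j$ commutes with $T_B(\zeta)$ on matrix elements. This relation can be applied to $|B\rangle$, whose components decrease exponentially by (3.4).

If $s_+s_-\neq0$, the lowest component of a joint eigenvector of $W_0,W_1$ is killed by $e_0,e_1$. Such an eigenvector is thus unique up to a factor for given eigenvalues. Therefore $T_B(\zeta)|B\rangle=\Lambda(\zeta)|B\rangle$. By continuity this holds on all of $\mathcal D_0$.

*Step 5: diagonal and triangular degenerations.* Let $r_2=s_+=s_-=0$. Then $\Pi$ commutes with $t_1$, so $|B\rangle$ lies in the Fock space of charge zero. The conditions $Y_l|B\rangle=0$ with $l$ odd involve only $\Psi_-$. They already determine $|B\rangle$, because by (A.1) a vector of charge zero killed by these $\Psi_{-l}$ is killed by all $a_n$ with $n>0$.

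For the Gaussian vector $|0\rangle_B$ of [3, 6], normal ordering gives, in the notation of Appendix A,

$$\xi\varphi(\xi^{-2})\Psi_-(\xi)|0\rangle_B=(\xi^2-\xi^{-2})\,E(-\xi^{2n}-\xi^{-2n},0)\,e^{-\alpha/2}|0\rangle_B .$$

This changes sign under $\xi\to1/\xi$, which is the required condition. So $|B\rangle=|0\rangle_B$.

In the same way, the adjoints of the conditions with $l$ even determine $\langle B|$. They hold for ${}_B\langle0|$, because

$$(\xi^{-2}-r/q)\varphi(\xi^2)\,{}_B\langle0|\Psi_-(\xi/x)=(\xi^{-2}-\xi^2)\,{}_B\langle0|E\left(0,-q^{2n}(\xi^{2n}+\xi^{-2n})\right)e^{-\alpha/2}.$$

These two identities are contained in the reflection relations (3.11) and (3.12) of [3].

Now let only $r_2=s_\mp=0$. By (3.3), the component $B_n$ of $|B\rangle$ of charge $\pm2n$ is proportional to $s_\pm^n$. Hence $B_n=0$ for $n<0$, and $B_0=|0\rangle_B$. In the two cases, $W_0|B\rangle=\chi_0|B\rangle$ reads

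$$[n]_qB_n=q^{1-n}s_+f_0B_{n-1},\qquad[n]_qB_n=-q^{n-2}s_-e_0t_0^{-1}B_{n-1}.$$

The solutions are $\exp_{q^{-1}}(s_+f_0)|0\rangle_B$ and $\exp_q(-q^{-1}s_-e_0t_0^{-1})|0\rangle_B$. These are the vectors of [5, 6]. The duals follow from (3.5) and $(e_0t_0^{-1})^\dagger=qf_0$. This proves (3).

*Step 6: the eigenvalue.* On $\mathcal D_0$, the function $\Lambda(\zeta)=\operatorname{tr}(T_B(\zeta)\Pi)$ is holomorphic in the annulus and satisfies (2.3). It has no zero on the boundary circles, so its number of zeros is constant on $\mathcal D_0$. This number is zero, because $\Lambda=1$ for the diagonal boundary [3].

Relations (2.3) now extend $\Lambda$ to a holomorphic function on $\mathbb C^*$ with $\Lambda(x^2\zeta)=\Lambda(\zeta)$. Hence $\Lambda=\Lambda(1)=1$. Taking adjoints and using (3.5) gives $\Pi T_B=\Pi$. This proves (2).

*Step 7: ground state.* Under (1.2), $\Pi$ is self-adjoint by (3.5). By continuity we may assume $r_1>-1$. Then $T_B$ is unitary on both boundary circles, so $\|T_B(\zeta)\|\le1$ on the annulus.

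Let $O$ act on the first $n$ sites. Put $\mathcal U(\zeta)=g^{(n+1)/2}\Phi(\zeta)\Phi(1)\cdots\Phi(1)$, with $n$ factors $\Phi(1)$. Then $\mathcal U(\zeta)O=O\,\mathcal U(\zeta)$. For real $\zeta>1$ near $1$, (V2) gives $T_B(\zeta)=\mathcal U(\zeta)^\dagger\mathcal K(\zeta)\mathcal U(\zeta)$, where

$$\mathcal K(\zeta)=\check R_{n+1,n}(\zeta)\cdots\check R_{21}(\zeta)K_1(\zeta)\check R_{21}(\zeta)\cdots\check R_{n+1,n}(\zeta).$$

For such $\zeta$ the operator $T_B$ is self-adjoint, so

$$0\ge\langle O^\dagger(T_B-1)O\rangle=\langle O^\dagger[T_B,O]\rangle=\langle O^\dagger\,\mathcal U^\dagger[\mathcal K,O]\,\mathcal U\rangle .$$

Here $\mathcal K(1)=1$ and $[\mathcal K'(1),O]=\frac{4q}{1-q^2}[H_B,O]$. Also $\mathcal U(\zeta)\to\mathcal U(1)$ strongly. Divide by $\zeta-1$ and let $\zeta\downarrow1$. Since $q<0$, this proves (4). ∎

## 4 Correlation functions

### 4.1 Integral representation

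Theorem 1 and (3.2) give the following representation.

**Theorem 2.** *For parameters in $\mathcal D$, every bounded operator $O$ and every $m\ge0$,*

$$\langle O^{[m]}\rangle=\sum_{N\ge0}\frac1{N!}\oint_\Gamma\prod_{j=1}^N\frac{dw_j}{2\pi iw_j}\,\lambda(w_j)^m\sum_{\mu_j,\nu_j}\prod_{j=1}^Nb_{\mu_j\nu_j}(\eta_j)\ F^O_{\mu_1\nu_1\dots\mu_N\nu_N},\tag{4.1}$$

*where, with $i\equiv m \pmod 2$,*

$$F^O_{\mu_1\nu_1\dots\mu_N\nu_N}=\frac1Z\operatorname{tr}_{V(\Lambda_i)}\Big(O\prod_{j=1}^N\Psi_{\mu_j}(x^{1/2}\eta_j)\Psi_{\nu_j}(x^{1/2}/\eta_j)\,x^{2D}\Big).$$

*The series converges absolutely.*

The functions $F^O$ are the bulk form factors. They depend neither on the boundary nor, apart from its parity, on the distance. For local $O$ they are given by the integral formula of [2]. Take $m=0$, a triangular boundary, and $O$ a product of operators $\Phi_{\epsilon_j}(\zeta_j)$ with $1\le|\zeta_j|\le1/x$. Then (4.1) represents the multi-point functions of [6].

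### 4.2 Expectation values of spin operators

Put $P_0=(q^2;q^2)^2/(-q^2;q^2)^2$ and $\vartheta_\pm=\sum_{n\in\mathbb Z}(\pm1)^nx^{n^2}$. Define

$$\Omega(w)=\frac{(q^2;q^4)^2\{q^4\}^2}{\{q^6\}^2}\,\frac{(w^{\pm2};q^8)\,\{q^4w^{\pm2}\}}{(q^6w^{\pm2};q^8)\,\{q^6w^{\pm2}\}\,(-q^2w^{\pm1};q^4)^2},$$

$$\mathcal Z_m(w)=(-1)^m\frac{\vartheta_+\,(x+r_1)(x+r_2)}{(1-xw)(1-x/w)}-\frac{\vartheta_-\,(x-r_1)(x-r_2)}{(1+xw)(1+x/w)}.$$

**Theorem 3.** *Let the parameters lie in $\mathcal D$, with $r_1,r_2$ real and $|r_2|<1$. Put $\bar k=k$ if $|r_1|\le1$, and $\bar k=\max(k,|\lambda(-r_1)|)$ otherwise. Then*

$$\langle\sigma_m^\pm\rangle=\frac{s_\mp}{2g^2}\oint_\Gamma\frac{dw}{2\pi iw}U(w)\Omega(w)\lambda(w)^{m-1}+O\big((k\bar k)^m\big),\tag{4.2}$$

$$\langle\sigma_m^z\rangle=(-1)^mP_0+\frac1{2g}\oint_\Gamma\frac{dw}{2\pi iw}U(w)\Omega(w)\mathcal Z_m(w)\lambda(w)^{m-1}+O\big((k\bar k)^m\big).\tag{4.3}$$

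*Proof.* Apply (4.1) to $\sigma_m^a=(\sigma_1^a)^{[m-1]}$, so that $i\equiv m-1$.

For $|r_1|\le1$ we take $\Gamma$ to be the unit circle. This is allowed at $r_1=\pm1$, because the zeros of $S$ and $\Psi$ cancel the double pole of $U$. In that case the integrand is bounded by its values on the circles $|w_j|=e^{\pm\varepsilon}$. For $|r_1|>1$, Lemma 1 shows that $\Gamma$ adds twice the residue at $-r_1$, in at most one variable.

The estimate of Step 1 then shows that the terms $N\ge2$ sum to $O((k\bar k)^m)$. The term $N=0$ vanishes for $\sigma^\pm$. For $\sigma^z$ it is the staggered magnetization $(-1)^mP_0$ [2].

It remains to compute the term $N=1$. Two-particle form factors are known [2, 20], and we derive them here in our normalization. Put $\xi_{1,2}=x^{1/2}\eta^{\pm1}$ and write $t_1=q^\partial$. Appendix A gives

$$G(y):=\frac1Z\operatorname{tr}_{V(\Lambda_i)}\left(y^\partial\sigma_1^+\Psi_-(\xi_1)\Psi_-(\xi_2)x^{2D}\right)=\frac{x^{1/2}\eta\,\Omega(w)}{(1-x^2w^{-2})S(w)}\sum_{\ell\equiv i}x^{(\ell-1)(\ell-2)}y^\ell .\tag{4.4}$$

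Let $\vartheta_i=\sum_{n\equiv i}x^{n^2}$, with congruences taken modulo 2. The last sum equals $1/g$ at $y=1$, by Gauss's identity. It equals $(-1)^ix\vartheta_{1-i}$ at $y=q$, and $(-1)^ix^{-2}\vartheta_i$ at $y=1/q$.

Only $b_{--}G(1)$ contributes to $\langle\sigma_m^+\rangle$, and this gives (4.2). The case of $\sigma^-$ follows from (3.5).

For $\sigma^z$, the intertwining relations give

$$[\sigma_1^z,e_1]=2q^{-1}t_1\sigma_1^+,\qquad[\sigma_1^z,f_0t_0]=2q^3t_1^{-1}\sigma_1^+ .$$

Multiply by $\Psi_-(\xi_1)\Psi_-(\xi_2)x^{2D}$, take the trace, and move the generator through the type-II operators and $x^{2D}$. The traces converge by Proposition 1. For $F=F^{\sigma_1^z}$ we obtain

$$\xi_1F_{+-}+q^{-1}\xi_2F_{-+}=2q^{-1}G(q),\qquad\xi_1^{-1}F_{+-}+q\xi_2^{-1}F_{-+}=2q^2G(1/q).$$

The solution is

$$F_{+-}=\Xi\,(xw\vartheta_{1-i}+\vartheta_i),\qquad F_{-+}=\Xi\,(xw\vartheta_i+\vartheta_{1-i}),\qquad\Xi=\frac{2(-1)^ixw\,\Omega(w)}{(1-x^2w^{\pm2})S(w)}.$$

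Finally, using $\vartheta_\pm=\vartheta_0\pm\vartheta_1$,

$$\frac{2xw}\Xi\left(\hat b_{+-}F_{+-}+\hat b_{-+}F_{-+}\right)=\vartheta_+(x+r_1)(x+r_2)(1+xw^{\pm1})+(-1)^i\vartheta_-(x-r_1)(x-r_2)(1-xw^{\pm1}).$$

With (3.1) this gives (4.3). ∎

As a check, let $m=1$, $|r_j|<1$ and $q\to0$. The displayed terms tend to $s_\mp/(1-p)$ and $-(1+p)/(1-p)$. These are the expectation values computed from the first two terms of (3.7). The same limit indicates that the constant term in the summation formula of [6] for $\langle\sigma_1^+\rangle$ should be $1$ rather than $2$.

### 4.3 Behaviour at large distance

Put

$$\Omega_0=\lim_{w\to1}\frac{\Omega(w)}{(1-w^2)(1-w^{-2})}>0,\qquad U_j=\frac{(-q^2r_j;q^4)^2}{(-r_j;q^4)^2},\qquad\varkappa=\frac{k'\mathbf K}\pi .$$

**Corollary.** *Under the assumptions of Theorem 3, with $r_1\le1$,*

$$\langle\sigma_m^\pm\rangle=\frac{J_m}{2g^2}\left(s_\mp+O(m^{-1})\right),\qquad\langle\sigma_m^z\rangle=(-1)^mP_0+\frac{J_m}{2g}\left(\mathcal Z_m(w_*)+O(m^{-1})\right),$$

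*where $w_*=\max(1,-r_1)$ and*

$$J_m=\begin{cases}\dfrac{\Omega_0U_1U_2}{\sqrt\pi\,\varkappa^3}\,\dfrac{k^{m-1}}{m^{3/2}}&(-1<r_1\le1),\\[3mm]\dfrac{2g^2\Omega_0U_2}{\sqrt\pi\,\varkappa}\,\dfrac{k^{m-1}}{m^{1/2}}&(r_1=-1),\\[3mm]2\lambda(-r_1)^{m-1}\operatorname*{Res}\limits_{w=-r_1}\dfrac{U(w)\Omega(w)}w&(-1/x<r_1<-1).\end{cases}$$

*For every real field (1.2), with $x^{2D}$ restricted to the sector $i\equiv m$,*

$$cJ_m\le\left\|\mathcal T^m\Pi-x^{2D}/Z\right\|_1\le CJ_m .\tag{4.5}$$

Thus $J_m$ is the exact order of the distance to the bulk state, uniformly over all observables beyond site $m$.

*Proof.* On the unit circle, $\lambda$ has its unique maximum at $w=1$, and $\lambda(e^{i\theta})=k\exp(-\varkappa^2\theta^2+O(\theta^4))$.

For $r_1\ne-1$ we have $U\Omega=4\Omega_0U_1U_2\theta^2+O(\theta^4)$. For $r_1=-1$ we have $U\Omega=4g^2\Omega_0U_2+O(\theta^2)$. Laplace's method gives the first two cases.

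In the third case the residue is nonzero. It dominates the circle, because $\lambda(e^t)=k\operatorname{nd}^2(\mathbf Kt/\pi,k')$ increases from $k$ to $1$ for $0\le t\le\log(1/x)$.

For the upper bound in (4.5), note that $\mathcal B(w)x^{2D}$ is holomorphic in trace norm near the unit circle. It has a double zero at $w=1$ unless $r_1=-1$, so the same Laplace estimate applies.

For the lower bound, use $\sigma^\pm$ if $s_\pm\ne0$. Otherwise $r_1r_2=0$, and $\mathcal Z_m(1)\neq0$ for at least one parity of $m$. This suffices, because $\mathcal T$ contracts the trace norm and so the distance does not increase with $m$. ∎

## 5 Conclusion

We have extended the integral representation of the correlation functions from the triangular boundary to an arbitrary boundary field. We have also determined the spin profile at large distance. The decay length $1/\log(1/k)$ is the same for all real fields, while the power of $m$ changes when the longitudinal component vanishes. In the range $-1/x<r_1<-1$, which describes the second vacuum in a weak longitudinal field, the decay is purely exponential and slower.

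The ground state property in Theorem 1 concerns the half-infinite chain itself. We have not studied limits of finite chains. The massless regime is also outside the present method, since both $x^{2D}$ and the factor $\lambda^m$ then cease to give exponential damping.

## Appendix A. Bosonization

We recall the formulae of [2, 6]. Let $[n]_q=(q^n-q^{-n})/(q-q^{-1})$ and $[a_n,a_{-n}]=[2n]_q[n]_q/n$. The module $V(\Lambda_i)$ is the sum of the Fock spaces of charge $\partial=\ell\equiv i$. On these, $D=2\mathsf L+\ell(\ell-1)/2$, where $\mathsf L$ is the oscillator level. Put

$$E(\mathsf c_n,\mathsf d_n)=\exp\Big(\sum_{n\ge1}\frac{q^{5n/2}\mathsf c_n}{[2n]_q}a_{-n}\Big)\exp\Big(-\sum_{n\ge1}\frac{q^{-7n/2}\mathsf d_n}{[2n]_q}a_n\Big).$$

On $V(\Lambda_i)$,

$$\begin{aligned}\Phi_-(\zeta)&=E(q^n\zeta^{2n},q^n\zeta^{-2n})\,e^{\alpha/2}x^{3(i+\partial)/2}\zeta^\partial,\\ \Psi_-(\xi)&=E(-\xi^{2n},-\xi^{-2n})\,e^{-\alpha/2}x^{3(i-\partial)/2}\xi^{1-\partial},\end{aligned}\tag{A.1}$$

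$$\Psi_+(\xi)=\oint\frac{dv}{2\pi i}\frac{q^2(1-q^2)\xi}{(v-q^2\xi^2)(v-q^4\xi^2)}:\!\Psi_-(\xi)X^+(v)\!:\,.$$

Here $X^+(v)=E\big((1+q^{2n})q^{-4n}v^n,(1+q^{2n})q^{2n}v^{-n}\big)e^\alpha v^\partial$. The contour encloses $0$ and $q^2\xi^2$, but not $q^4\xi^2$. The operator $\Phi_+$ is a similar integral. Further,

$$E(\mathsf c,\mathsf d)E(\mathsf c',\mathsf d')=\exp\Big(-\sum_n\frac{\mathsf d_n\mathsf c_n'}{n(1+q^{2n})}\Big)E(\mathsf c+\mathsf c',\mathsf d+\mathsf d'),$$

$$\operatorname{tr}\,y^{\mathsf L}E(\mathsf c,\mathsf d)=\frac1{(y;y)}\exp\Big(-\sum_n\frac{y^n}{1-y^n}\,\frac{\mathsf c_n\mathsf d_n}{n(1+q^{2n})}\Big).\tag{A.2}$$

**Property (V4).** For operators of one type, the integrals that remain after normal ordering are rational functions. Their contours are pinched only at $\xi_l^2=q^2\xi_j^2$ for type II, and at $\zeta_l^2=q^{-2}\zeta_j^2$ for type I, with $j<l$. These poles are simple, because the Vandermonde factor allows at most one integration variable at each pole.

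In a mixed product divided by all the $F_{jl}$, operators of different types commute up to a monomial. Placing the type-I operators on the left bounds the total degree in the type-II variables from below. Placing them on the right bounds it from above. So the quotient is again a Laurent polynomial.

**The trace (4.4).** Apply (A.2) with $y=q^4$. The zero modes give $x^{1/2}\eta\,x^{(\ell-1)(\ell-2)}$. The oscillator trace is $1/(q^4;q^4)$ times three factors:

- The two type-I operators, with the factor $g$, give $(q^2;q^2)$.
- The mixed contractions give $(-q^2w^{\pm1};q^4)^{-2}$.
- The two type-II operators give $\dfrac{\{q^4\}^2\{w^{-2}\}\{q^4w^2\}}{\{q^6\}^2\{q^2w^{-2}\}\{q^6w^2\}}$.

Formula (4.4) follows from

$$(1-q^2w^{-2})\,S(w)\,\frac{(w^{-2};q^4)}{(q^2w^{-2};q^4)}=\frac{(w^{\pm2};q^8)}{(q^6w^{\pm2};q^8)}.$$

## Appendix B. An estimate for products of type-II vertex operators

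**Proposition 1.** *Let $0<\rho<1$ and $0<y_0<\frac12\log(1/x)$. There are constants $C,c>0$ with the following property. For all $n,d,d'$, all unit vectors $v\in V^{\otimes n}$, and all $\xi$ with $|\xi_j|=e^{y_j}$ and $|y_j|\le y_0$,*

$$\left\|\pi_{d'}\Psi(\xi_1,\dots,\xi_n)[v]\,x^D\pi_d\right\|_1\le C\exp\Big(-cn^2+Cn\sum_j|y_j|\Big)\left(e^{y_0}/\rho\right)^{d+d'}.$$

*Proof.* Let $\mathbb T^n$ be the unit torus with normalized measure. For $\psi\in L^2(\mathbb T^n,V^{\otimes n})$, define the block matrix

$$\Theta_n\psi=\int_{\mathbb T^n}\Psi(\xi)[\psi(\xi)]\,x^D.$$

We abbreviate Hilbert–Schmidt to HS. By iterating (2.2), a product of $n$ modes satisfies

$$\Psi_{l_1}\cdots\Psi_{l_n}x^D=\Theta_n\psi+\Theta_{n-2}\psi_{n-2}+\Theta_{n-4}\psi_{n-4}+\cdots.\tag{B.1}$$

Here $\psi$ is the admissible monomial that defines the modes, and the other $\psi_j$ are continuous.

*Step 1: the left side of (B.1) is HS.* For $\xi\in\mathbb T^n$, the contour of each $\Psi_+$ can be replaced by the circles $|v|=1,x^3,x^5$, with the second one reversed. The coefficients in $E$ then satisfy $|\mathsf c_l\mathsf d_l|\le Cn^2x^{-7l}$, so (A.2) converges for $|y|<x^7$. The zero modes contribute at most $C^{n(n+\sqrt d)}$. Hence $|\operatorname{tr}\pi_d\Psi(\xi)|\le C_nx^{-5d}$.

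Since $\Psi_l^\dagger=x^l\Psi_{-l}$, formula (B.1) gives

$$\|\Psi_l\pi_d\|^{2n}\le\operatorname{tr}\pi_d(\Psi_l^\dagger\Psi_l)^n\le C_{n,l}\,x^{-5d}$$

for every $n$. So $\|\Psi_l\pi_d\|$ grows subexponentially in $d$, which proves the claim.

*Step 2: orthogonality.* Let

$$T(\zeta)f=g\sum_\epsilon\Phi_\epsilon(\zeta)f\Phi_{-\epsilon}(\zeta),\qquad\tau_n(\zeta)=\prod_j\tau(\zeta/\xi_j).$$

For $|\zeta|=1$, the map $T(\zeta)$ is bounded on HS operators and its adjoint is $T(\zeta/x)$. If $\Theta_n\psi$ is HS, then (2.1) gives

$$T(\zeta)\Theta_n\psi=\Theta_n(\tau_n(\zeta)\psi),\qquad T(\zeta)^\dagger\Theta_n\psi=\Theta_n(\overline{\tau_n(\zeta)}\psi).\tag{B.2}$$

With $\zeta_l=e^{2\pi il/L}$, consider the bounded self-adjoint operator

$$\mathcal N=\frac1{2\pi}\operatorname{Im}\sum_{l=1}^LT(\zeta_l)^\dagger T(\zeta_{l-1}).$$

By (B.2), it acts on $\Theta_n\psi$ by multiplying $\psi$ by a real function $\nu_n(\xi)$. Since $\tau$ has winding number $-1$, we have $\nu_n\to n$ uniformly as $L\to\infty$.

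The identity $\phi(\mathcal N)\Theta_n\psi=\Theta_n(\phi(\nu_n)\psi)$ holds for polynomials $\phi$, and hence for continuous $\phi$. For $n\ne n'$, take $L$ large and $\phi$ equal to $1$ near $n$ and to $0$ near $n'$. It follows that $\Theta_n\psi$ and $\Theta_{n'}\psi'$ are orthogonal whenever both are HS.

*Step 3: an $L^2$ bound.* Fix the initial sector; only admissible functions contribute. We show by induction that $\|\Theta_n\|^2\le Zg^nn!$, as a map from $L^2$ to HS operators. The case $n=0$ is clear.

Suppose the bound holds below $n$. By (B.1) and Step 1, both $\Theta_n$ and $\Theta_{n+1}$ map Laurent polynomials to HS operators.

Let $\psi=\psi_1\otimes\psi'$ be a monomial, and write the left side of (B.1) as $Y[\psi_1]f$. Then $f=\Theta_{n-1}\psi'$ plus lower terms. For an admissible Laurent polynomial $\chi$, (V5) and (2.2) give

$$Y[\psi_1]^\dagger\Theta_n\chi=\Theta_{n+1}\tilde\chi+g\sum_j\Theta_{n-1}\langle\psi_1,\mathsf S_j\chi\rangle_1 .$$

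Here $\tilde\chi$ is a Laurent polynomial, $\mathsf S_j$ is the unitary operator on $L^2$ induced by $\mathcal R_j$, and $\langle\ ,\ \rangle_1$ is the inner product in the first variable. Step 2 now yields

$$\langle\Theta_n\psi,\Theta_n\chi\rangle=\langle f,Y[\psi_1]^\dagger\Theta_n\chi\rangle=g\sum_{j=1}^n\langle\psi,(1\otimes\Theta_{n-1}^\dagger\Theta_{n-1})\mathsf S_j\chi\rangle .$$

By linearity this holds for all admissible Laurent polynomials $\psi$. Hence $\|\Theta_n\|^2\le gn\|\Theta_{n-1}\|^2$.

*Step 4: degrees.* Take a matrix element of $n$ operators of one type, from degree $d$ to degree $d'$. Let $Q$ be its Laurent polynomial in (V4). For any set $J$ of variables, we claim that the total degree in $J$ of each monomial of $Q$ lies in

$$[-d-Cn|J|,\ d'+Cn|J|].\tag{B.3}$$

If $J$ is an initial segment, the degree is at most $d'$, because intermediate states have nonnegative degree. By (V2), $Q$ obeys an exchange relation with a fixed rational matrix. Bringing $J$ to the front takes at most $|J|(n-|J|)$ exchanges, and each changes the degree by a bounded amount. This gives the upper bound. The lower bound follows by applying the same argument to the complement of $J$.

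*Step 5: Gaussian decay.* We may assume $x^{1/2}<\rho<1$. Let $u',u$ be unit vectors of degrees $d',d$. Put

$$f=|u'\rangle\langle u|,\qquad F(\xi)=\langle u'|\Psi(\xi)x^D|u\rangle,$$

so that $\|F\|_{L^2}=\|\Theta_n^\dagger f\|$. Let $f_L=T(1)^Lf$. We first show that

$$\|f_L\rho^{-D}\|_{\rm HS}\le C^{L^2}\rho^{-2d}.\tag{B.4}$$

The operator $f_L$ is a sum of $2^L$ rank one terms. Their left vectors have norm at most $C^L$. Their right vectors are of the form $\tilde u=\Phi_{\epsilon_1}(1/x)\cdots\Phi_{\epsilon_L}(1/x)u$. By (V4), (V5) and (B.3),

$$\sum_lt^l\|\pi_l\tilde u\|^2=\beta(t^2/x^2)^{L^2}Q(t),$$

where $Q$ is a polynomial of degree at most $2d+CL^2$. The left side is bounded by $g^{-L}$ on $|t|=1$. The function $\beta(t^2/x^2)$ is holomorphic and nonzero for $|t|<1/x$. Evaluating at $t=\rho^{-2}$ gives (B.4).

By (V1) and (B.2), for $|\zeta|=1$,

$$\Theta_n^\dagger\left(\zeta^{D-d'}f_L\,\zeta^{d-D}\right)=\tau_n(\zeta)^L\,\Theta_n^\dagger f .$$

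By (B.4), this identity extends analytically to $\rho\le|\zeta|\le1$.

The function $1/\tau$ is holomorphic and nonconstant for $x\le|\zeta|\le1$, with modulus one on both boundary circles. So $|\tau|\ge e^{c_1}>1$ on $|\zeta|=\rho$. Setting $\zeta=\rho$, we obtain

$$\|F\|_{L^2}\le\|\Theta_n\|\,e^{-c_1nL}\,C^{L^2}\rho^{-d-d'}.$$

Choose $L=\lfloor\varepsilon n\rfloor$ with $\varepsilon$ small. With Step 3, this gives

$$\|F\|_{L^2}\le Ce^{-cn^2}\rho^{-d-d'}.\tag{B.5}$$

*Step 6: pointwise bound.* Let $\mathcal M(y)$ be the supremum of $\|F\|$ on the torus $|\xi_j|=e^{y_j}$. We may assume $F\ne0$. By Hadamard's theorem, $\log\mathcal M$ is convex on the region $|y_j-y_l|<\log(1/x)$.

Absorb the factors $1-\xi_l^2/\xi_j^2$ of $\gamma$ into $Q$. This preserves (B.3), and the remaining prefactor has no zeros in the region. Starting on $\mathbb T^n$, multiply the variables in $J$ by a common number $t$ with $|\log|t||\le2y_0$. The modulus of the prefactor changes by a factor of at most $e^{Cn|J|}$. Hence (B.3) gives

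$$\mathcal M(2y_0\mathbf 1_J)\le e^{Cn|J|+2y_0d'}\mathcal M(0),\qquad\mathcal M(-2y_0\mathbf 1_J)\le e^{Cn|J|+2y_0d}\mathcal M(0).$$

If $|y_j|\le y_0$ for all $j$, then $y=\int_0^\infty(\mathbf 1_{\{y_j>a\}}-\mathbf 1_{\{y_j<-a\}})\,da$ is a convex combination of these points and $0$. Therefore

$$\mathcal M(y)\le\mathcal M(0)\exp\Big(Cn\sum_j|y_j|+(d+d')\max_j|y_j|\Big).\tag{B.6}$$

Put $n_1=n+d+d'$. Cauchy's estimate and (B.6) bound each first derivative of $F$ on $\mathbb T^n$ by $Cn_1\mathcal M(0)$. So $\|F\|\ge\mathcal M(0)/2$ on a cube of side $c/(nn_1)$, and

$$\mathcal M(0)\le2(Cnn_1)^{n/2}\|F\|_{L^2}.$$

For any $\varepsilon>0$, the product of this factor and the rank of $\pi_d$ is at most $C_\varepsilon e^{\varepsilon(n^2+d+d')}$. Combining (B.5), for a slightly larger $\rho$, with (B.6) proves the proposition. ∎
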